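\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist,url}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

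\title{Densities of $\cB$-free sets: how much can be read off the window?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\cB\subseteq\N$, the Haar measure of the window $W$ equals the logarithmic density of the $\cB$-free numbers, while their natural density need not exist. We determine exactly what the speed of convergence in the Davenport--Erd\H{o}s theorem says about the natural density. Let $r(K)$ be the error in measure made by ignoring all $b>K$. If $r(K)\le(\log K)^{-\theta}\exp(-ct\sqrt{\log\log K})$, where $\theta\approx0.1259$ and $c\approx0.2537$ are explicit constants, then the lower density of the $\cB$-free numbers is at least $m_H(W)\Phi(t)$, with $\Phi$ the normal distribution function. Equality occurs for every real $t$. This characterizes the rates which force the $\cB$-free sequence to be generic for the Mirsky measure, also among Toeplitz sequences. We find the corresponding critical exponent for intervals of length $x/(\log x)^\tau$, for each $\tau\ge0$. We also prove that, among the subsets of $[1,x]$ of given density, the integers with the most prime factors have asymptotically the fewest multiples. Finally, we find the order of the optimal factor in an inequality for sets of multiples proposed by Erd\H{o}s.
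\end{abstract}

\section{Introduction and main results}

A set $\cB\subseteq\N$ splits the integers into its set of multiples and the $\cB$-free numbers,
\begin{equation*}
\cM_\cB:=\bigcup_{b\in\cB}b\Z\qquad\text{and}\qquad\cF_\cB:=\Z\setminus\cM_\cB\ .
\end{equation*}
Whether these sets have a density is the oldest question about them. Besicovitch \cite{Bes} showed that the answer can be negative. Davenport and Erd\H{o}s \cite{DE1,DE2} showed that the logarithmic density always exists and is obtained by exhausting $\cB$ with finite sets. Kasjan, Keller and Lema\'nczyk \cite{KKL} expressed this density as the Haar measure of a compact set, the window, and characterized tautness, minimality and proximality by properties of that set.

The question of Besicovitch has a dynamical meaning, too. The density exists if and only if the characteristic function $\eta$ of $\cF_\cB$ is a generic point for the Mirsky measure, see \cite[Theorem 4.1]{DKKL} and \cite[Corollary 4.1]{KKL}. Such a set $\cB$ is called a \emph{Besicovitch set}. Topological regularity of the window does not guarantee this property, because Keller \cite{Ke} found non-generic $\cB$-free Toeplitz sequences. On the arithmetic side, Erd\H{o}s \cite{Er48} gave a necessary and sufficient condition, whose verification requires counting the integers up to $x$ whose least divisor in $\cB$ exceeds $x^{1-\varepsilon}$. Erd\H{o}s, Hall and Tenenbaum \cite{EHT} gave sufficient conditions on the multiplicative structure of $\cB$; see also \cite{Hall}.

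Here we show that Haar measure alone can force genericity, with no structural assumption on $\cB$, and we locate the exact point at which it ceases to do so. The following notation is used throughout.
\begin{itemize}
\item $\underline d$, $\overline d$ and $d$ denote lower, upper and natural density.
\item $H$ is the closure of the diagonal copy of $\Z$ in $\prod_{b\in\cB}\Z/b\Z$, and $m_H$ is its Haar probability measure. The \emph{window} is $W:=\{h\in H: h_b\ne0\text{ for all }b\in\cB\}$. One has $m_H(W)=\overline d(\cF_\cB)$, see \cite[Lemma 4.1]{KKL}.
\item $\cB(K):=\cB\cap[1,K]$ and $W_K:=\{h\in H:h_b\neq0\text{ for all }b\in\cB(K)\}$. These clopen sets decrease to $W$. The \emph{remainder} of $\cB$ is
\begin{equation*}
r(K)=r_\cB(K):=m_H(W_K\setminus W)=d(\cF_{\cB(K)})-\overline d(\cF_\cB)\ .
\end{equation*}
It tends to zero, and it depends only on $\cM_\cB$.
\item $\cB$ is \emph{primitive} if none of its elements divides another one. Every set has a primitive subset with the same multiples.
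\item $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity, and $P^+(n)$ is the largest of them. We call $n$ \emph{$y$-smooth} if it has no prime factor larger than $y$.
\item $Q(z):=z\log z-z+1$, and $\Phi$ is the standard normal distribution function, with $\Phi(-\infty)=0$ and $\Phi(+\infty)=1$.
\end{itemize}

\subsection{Genericity as a measure theoretic property}

Let $\beta\in(0,1)$ solve $Q(1+\beta)=Q(\beta)$, and put
\begin{equation}\label{eq:constants}
\theta:=Q(\beta),\qquad c:=\frac{\log(1+\beta)\,\log(1/\beta)}{\log(1+1/\beta)}\ .
\end{equation}
Numerically, $\beta\approx0.5422$, $\theta\approx0.1259$ and $c\approx0.2537$. With the convention $\log(1/0)=+\infty$, define
\begin{equation*}
t_\cB:=\liminf_{K\to\infty}\frac{\log(1/r_\cB(K))-\theta\log\log K}{c\,\sqrt{\log\log K}}\in[-\infty,+\infty]\ .
\end{equation*}

\begin{theorem}\label{theo:main}
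\begin{compactenum}[a)]
\item For every $\cB\subseteq\N$,
\begin{equation}\label{eq:main}
\underline d(\cF_\cB)\ge m_H(W)\,\Phi(t_\cB)\ .
\end{equation}
In particular, if $t_\cB=+\infty$, then $\cB$ is a Besicovitch set and $\eta$ is generic for the Mirsky measure.
\item For each $t\in\R$ there is a primitive set $\cB$ with $t_\cB=t$ and $m_H(W)>0$ for which \eqref{eq:main} is an equality.
\item For each $t\in\R$ and $\varepsilon>0$ there is a primitive set $\cB$ for which $\eta$ is a Toeplitz sequence, $t_\cB\ge t$, $m_H(W)>1-\varepsilon$ and $\underline d(\cF_\cB)\le\Phi(t)+\varepsilon$.
\end{compactenum}
\end{theorem}

For instance, the bound $r(K)=O((\log K)^{-0.126})$ guarantees that the density exists, and the bound $r(K)=O((\log K)^{-1/8})$ does not. In general we have:

\begin{corollary}\label{coro:rates}
For a positive non-increasing function $R$ the following are equivalent:
\begin{compactenum}[(i)]
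\item Every $\cB$ with $r_\cB(K)\le R(K)$ for all large $K$ is a Besicovitch set.
\item The same is true for those $\cB$ for which $\eta$ is a Toeplitz sequence.
\item $\bigl(\log(1/R(K))-\theta\log\log K\bigr)/\sqrt{\log\log K}\to+\infty$ as $K\to\infty$.
\end{compactenum}
\end{corollary}

\begin{remark}
The corollary characterizes rates, not individual sets. No decay rate can be necessary for the Besicovitch property: all sets with $\sum_{b\in\cB}1/b<\infty$ have this property, and their remainders can decay arbitrarily slowly.
\end{remark}

\subsection{Short intervals}

The function $G(z):=(1+z)\log(1+z)-z\log z$ increases from $0$ to $\log4$ on $(0,1]$. For $\tau\ge0$ define $\beta_\tau\in(0,1]$ and $\theta_\tau$ by
\begin{equation}\label{eq:tau}
G(\beta_\tau)=\min\{1+\tau,\log4\},\qquad\theta_\tau:=\tau+Q(\beta_\tau)\ .
\end{equation}
Since $Q(1+z)-Q(z)=G(z)-1$, the case $\tau=0$ gives back $\beta$ and $\theta$. For $\tau\ge\log4-1$ one has $\theta_\tau=\tau$. Denote
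\begin{equation*}
d_\tau(x):=\frac{(\log x)^\tau}{x}\ \#\left(\cF_\cB\cap\left(x,x+\frac{x}{(\log x)^\tau}\right]\right).
\end{equation*}

\begin{theorem}\label{theo:short}
Let $\tau\ge0$ and $\rho>0$.
\begin{compactenum}[a)]
\item If $\rho>\theta_\tau$, then every $\cB$ with $r_\cB(K)=O((\log K)^{-\rho})$ satisfies $\lim_{x\to\infty}d_\tau(x)=m_H(W)$.
\item If $\rho<\theta_\tau$, then there is a primitive $\cB$ with $r_\cB(K)=O((\log K)^{-\rho})$ and $m_H(W)>0$ such that $\liminf_{x\to\infty}d_\tau(x)=0$.
\end{compactenum}
\end{theorem}

The change of regime at $\log4-1$ is the one known from Tenenbaum's work on integers with a divisor in a short interval \cite{Te}.

\subsection{Finite sets: the fewest and the most multiples}

The example of Besicovitch works because the integers in $(x,2x]$ have few multiples. Ford \cite{Fo} proved that $d(\cM_{(x,2x]})$ has order $(\log x)^{-\delta}(\log\log x)^{-3/2}$, where $\delta=Q(1/\log2)\approx0.086$. One might therefore expect $\delta$ in place of $\theta$ in Theorem~\ref{theo:main}. The next result explains the difference: other sets of positive density have far fewer multiples than an interval.

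\begin{theorem}\label{theo:iso}
Let $t\in\R$ and $\alpha=1-\Phi(t)$. As $x\to\infty$,
\begin{equation*}
\min\bigl\{d(\cM_\cA):\ \cA\subseteq\N\cap[1,x],\ \#\cA\ge\alpha x\bigr\}
=(\log x)^{-\theta}\exp\left(-(ct+o(1))\sqrt{\log\log x}\right).
\end{equation*}
\end{theorem}

The upper bound is reached by the integers with the most prime factors. In the opposite direction, Erd\H{o}s asked whether
\begin{equation*}
\frac{\#(\cM_\cA\cap[1,m])}{m}<2\,\frac{\#(\cM_\cA\cap[1,n])}{n}
\end{equation*}
for all non-empty finite $\cA$ and all $m>n\ge\max\cA$, see \cite[E5]{Guy} and \cite[Problem 488]{Bl}. We determine the order of the factor which has to replace $2$.

\begin{theorem}\label{theo:erdos}
There is an absolute constant $C$ such that, for all large $n$, all non-empty $\cA\subseteq\{1,\dots,n\}$ and all sets $J$ of $m\ge n$ consecutive integers,
\begin{equation*}
\frac{\#(\cM_\cA\cap J)}{m}\le C\,\frac{\log n}{\log\log n}\cdot\frac{\#(\cM_\cA\cap[1,n])}{n}\ .
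\end{equation*}
For every large $n$ this is best possible up to the value of $C$, already for $J=\{1,\dots,m\}$.%
\footnote{The example showing sharpness consists of smooth numbers. To our recollection, smooth numbers were proposed as counterexamples to the constant $2$ in the online discussion attached to \cite[Problem 488]{Bl}. We have no precise reference for this, and we claim as new neither the failure of that constant nor the choice of example.}
\end{theorem}

Let us describe the proof of Theorem~\ref{theo:main}a. Suppose that many typical integers $a$ of size $x$ belong to $\cM_\cB\setminus\cM_{\cB(K)}$, with $K$ large. We multiply each of them by numbers $s$ having about $\beta\log\log x$ prime factors. For this value of $\beta$ the products $as$ are still essentially distinct, so together they have large Haar measure (Section~\ref{sec:products}). The difficulty is that $as$ may have a much smaller divisor in $\cB$ than $a$ has. We therefore compare the distribution of $as$ with Haar measure at every intermediate scale (Section~\ref{sec:transfer}). One restriction on the prime factors of $s$ serves both purposes: they are slightly too sparse at small scales and catch up at large scales.

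Estimating coincidences of close divisors by a second moment, under restrictions on the number of prime factors at all scales, is a method of Erd\H{o}s and Hall \cite{EH}, Maier and Tenenbaum \cite{MT} and Ford \cite{Fo}. The examples in Section~\ref{sec:examples} follow the scheme of \cite{Bes}, and they are made Toeplitz by a device from \cite{Ke}. Theorem~\ref{theo:erdos} is proved in Section~\ref{sec:erdos}.

\section{Regular integers and their multiples}\label{sec:products}

In this section and the next one, $\tau\ge0$ and $t\in\R$ are fixed and $x$ is large. Implied constants may depend on $\tau$ and $t$. We write $\beta=\beta_\tau$ and $\theta=\theta_\tau$, and we put
\begin{equation*}
\kappa:=1+\beta,\qquad\lambda:=\log\kappa,\qquad\mu:=\log\frac1\beta,\qquad c:=\frac{\lambda\mu}{\lambda+\mu},\qquad\sigma:=-\frac{\lambda t}{\lambda+\mu}\ .
\end{equation*}
For $\tau=0$ this agrees with \eqref{eq:constants}. By \eqref{eq:tau},
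\begin{equation}\label{eq:rel1}
\kappa\lambda+\beta\mu\le1+\tau,\qquad 0<Q(\kappa)=\kappa\lambda-\beta\le\theta,\qquad\theta=\tau+1-\beta-\beta\mu\ ,
\end{equation}
and by the choice of $\sigma$,
\begin{equation}\label{eq:rel2}
\lambda t+(\lambda+\mu)\sigma=0,\qquad\lambda(t+\sigma)=ct,\qquad\mu\sigma=-ct\ .
\end{equation}
The parameters which depend on $x$ are
\begin{gather*}
w:=(\log x)^{-\tau},\qquad I:=\N\cap(x,x+wx],\qquad L:=\lceil\log\log2x\rceil,\\
\xi:=L^{-1/3},\qquad\Lambda:=L^{1/3}(\log L)^2,\qquad V:=\lfloor L^{2/5}\rfloor,\qquad M:=\lfloor(L+V)/2\rfloor\ .
\end{gather*}
Thus $w\asymp e^{-\tau L}$, $\Lambda=o(V)$ and $V=o(\sqrt L)$. For integers $0\le i\le j$ let $y_j:=\exp(e^j)$, and let $\omega(n;i,j)$ be the number of primes in $(y_i,y_j]$ which divide $n$.

\subsection{Haar measure and three standard estimates}

Let $N=\prod_pp^{e_p}$ be a formal product with independent random exponents such that $\PP(e_p\ge k)=p^{-k}$. We write $N\in\cM_\cA$ if some $a\in\cA$ divides $N$. For finite $\cA$, inclusion--exclusion gives $\PP(N\in\cM_\cA)=d(\cM_\cA)$. Hence
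\begin{equation}\label{eq:r-prob}
m_H(W)=1-\PP(N\in\cM_\cB),\qquad r(K)=\PP\bigl(N\in\cM_\cB\setminus\cM_{\cB(K)}\bigr)\ .
\end{equation}
We use Mertens' estimates in the form $\sum_{y_i<p\le y_j}1/p=j-i+O(1)$ and $\prod_{p\le y_j}(1-1/p)\asymp e^{-j}$. So the $y_j$-smooth part of $N$ equals a given $y_j$-smooth number $n$ with probability $\asymp e^{-j}/n$. In particular,
\begin{equation}\label{eq:haar}
\sum_{\substack{n\in\N\cap(\cM_\cB\setminus\cM_{\cB(K)})\\ n\ y_j\text{-smooth}}}\frac1n\ll e^j\,r(K)\qquad\text{whenever }K\le y_j\ .
\end{equation}

Three further known results will be needed.
\begin{compactenum}[(T1)]
\item \emph{The upper bound sieve} \cite[Theorem 2.2]{HR}. For $y,z\ge1$, an interval of length $z$ contains $O\bigl(z/\log(2\min\{y,z\})\bigr)$ integers without a prime factor $\le y$.
\item \emph{Shiu's theorem} \cite{Sh}. If $f$ is multiplicative, $0\le f\le2^\omega$ and $\sqrt x\le z\le x$, then $\sum_{x<a\le x+z}f(a)\ll\frac z{\log x}\exp\sum_{p\le2x}f(p)/p$. In particular, for $|\zeta|\le1/2$ and $0\le i\le j\le L$,
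\begin{equation}\label{eq:shiu}
\frac1{wx}\sum_{a\in I}e^{\zeta\,\omega(a;i,j)}\ll e^{(\zeta+\zeta^2)(j-i)}\ ,
\end{equation}
with an absolute implied constant.
\item \emph{The Erd\H{o}s--Kac theorem in a fixed residue class} (the linear case of \cite{Ha}). If $P\subseteq\Z$ is a fixed periodic set, then $(d(P)\Phi(t)+o(1))x$ elements $a\in P\cap[1,x]$ satisfy $\omega(a)\le L+t\sqrt L$. By subtraction, the same holds for $P\cap(x,2x]$.
\end{compactenum}

\subsection{Regular integers and multipliers}

\begin{definition}
The set $\cR$ of \emph{regular} integers consists of all $a\in I$ such that
\begin{compactenum}[(R1)]
\item $\omega(a)\le L+t\sqrt L$;
\item $p^2\nmid a$ for all primes $p>y_V$;
\item for all $V\le j\le L$,
\begin{equation*}
\omega(a;V,j)\le(1+\xi/4)(j-V)+\Lambda\quad\text{and}\quad\omega(a;j,L)\ge(1-\xi/4)(L-j)-\Lambda\ .
\end{equation*}
\end{compactenum}
\end{definition}

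\begin{lemma}\label{lemma:regular}
\begin{compactenum}[a)]
\item All but $o(wx)$ elements of $I$ satisfy (R2) and (R3).
\item Each $a\in\cR$ has a prime factor larger than $y_{L-V}$.
\item If $V\le j\le L-V$, then the number of $a\in\cR$ with a given $y_j$-smooth part $a_1$ is $O(wx\,e^{-j}/a_1)$, with an absolute implied constant.
\end{compactenum}
\end{lemma}

\begin{proof}
a)\; At most $\sum_{y_V<p\le\sqrt{2x}}(wx/p^2+1)=o(wx)$ elements violate (R2). Apply \eqref{eq:shiu} with $\zeta=\pm\xi/8$, together with Markov's inequality. Since $\zeta^2\le|\zeta|\xi/4$, each inequality in (R3) fails for a proportion $O(e^{-\xi\Lambda/8})$ of $I$. There are $O(L)$ of them, and $\xi\Lambda=(\log L)^2$.\\
b)\; Take $j=L-V$ in (R3) and recall that $\Lambda=o(V)$.\\
c)\; By b), there is no such $a$ unless $2x/a_1>y_j$. In that case $a/a_1$ has no prime factor $\le y_j$ and lies in an interval of length $wx/a_1\ge wy_j/2\ge\sqrt{y_j}$. Now use (T1).
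\end{proof}

\begin{definition}
Let $k:=\lfloor\beta(L-V)+\sigma\sqrt L\rfloor$. The set $\cS$ of \emph{multipliers} consists of all products $s$ of $k$ distinct primes from $(y_V,y_L]$ such that
\begin{equation}\label{eq:S}
\begin{aligned}
\omega(s;V,j)&\le(\beta-\xi/2)(j-V)+\Lambda&&\text{for }V\le j\le M,\\
\omega(s;j,L)&\ge(\beta+\xi/2)(L-j)-\Lambda&&\text{for }M<j\le L\ .
\end{aligned}
\end{equation}
We denote $Z:=\sum_{s\in\cS}1/s$.
\end{definition}

\begin{lemma}\label{lemma:Z}
We have
\begin{equation}\label{eq:Z1}
Z\ge\beta^{-k}\exp\bigl(\beta(L-V)-O(\Lambda)\bigr)
\end{equation}
and
\begin{equation}\label{eq:Z2}
wZe^{-L}\ge\exp\bigl(-\theta L-ct\sqrt L-O(V)\bigr)\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_1$ and $S_2$ be the sums of $1/p$ over the primes in $(y_V,y_M]$ and in $(y_M,y_L]$. Both equal $(L-V)/2+O(1)$. Put $k_1:=\lfloor(\beta-\xi)(M-V)\rfloor$ and $k_2:=k-k_1$, so that
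\begin{equation*}
k_1=(\beta-\xi)S_1+O(1),\qquad k_2=(\beta+\xi)S_2+O(\sqrt L)\ .
\end{equation*}
Draw independently $k_1$ primes from the first range and $k_2$ primes from the second one, choosing $p$ with probability $1/(pS_1)$ and $1/(pS_2)$, respectively. The probability of a repetition is at most $k^2/y_V=o(1)$.

For $j\le M$, the number of drawn primes in $(y_V,y_j]$ is binomial with mean $(\beta-\xi)(j-V)+O(1)$. For $j>M$, the number of those in $(y_j,y_L]$ is binomial with mean between $(\beta+\frac34\xi)(L-j)-O(1)$ and $2(L-j)+O(1)$. A binomial variable $X$ satisfies $\EE e^{\zeta(X-\EE X)}\le e^{\zeta^2\EE X}$ for $|\zeta|\le1$. With $\zeta=\pm\xi/8$ we see that each bound in \eqref{eq:S} fails for the corresponding count with probability $O(e^{-\xi\Lambda/8})$. Therefore the product of the drawn primes belongs to $\cS$ with probability at least $1/2$.

A given $s\in\cS$ arises from at most $k_1!\,k_2!$ outcomes, each of probability $1/(sS_1^{k_1}S_2^{k_2})$. By Stirling's formula,
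\begin{equation*}
\beta^kZ\ge\frac12\prod_{i=1}^2\frac{(\beta S_i)^{k_i}}{k_i!}
=\prod_{i=1}^2\exp\left(\beta S_i-\beta S_i\,Q\Bigl(\frac{k_i}{\beta S_i}\Bigr)+O(\log L)\right).
\end{equation*}
As $Q(1+O(\xi))=O(\xi^2)$ and $\xi^2L\le\Lambda$, this is \eqref{eq:Z1}. It follows that
\begin{equation*}
\log(wZe^{-L})\ge(-\tau+\beta\mu+\beta-1)L+\mu\sigma\sqrt L-O(V)\ ,
\end{equation*}
which is \eqref{eq:Z2} by \eqref{eq:rel1} and \eqref{eq:rel2}.
\end{proof}

We record how the restrictions on $a$ and on $s$ fit together. Let $g_j:=\xi(j-V)$ and $\chi_j:=0$ for $V\le j\le M$, and let $g_j:=\xi(L-j)$ and $\chi_j:=1$ for $M<j\le L$. Define
\begin{align*}
X_j&:=(j-V)+g_j/4+\Lambda+\chi_j\,(V+t\sqrt L)\ ,\\
Y_j&:=\beta(j-V)-g_j/2+\Lambda+\chi_j\,\sigma\sqrt L\ .
\end{align*}

\begin{lemma}\label{lemma:ballot}
Let $V\le j\le L$.
\begin{compactenum}[a)]
\item $\omega(a;V,j)\le X_j$ for all $a\in\cR$, and $\omega(s;V,j)\le Y_j$ for all $s\in\cS$.
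\item $\lambda X_j+(\lambda+\mu)Y_j\le j+\tau L+O(V)$.
\item $\lambda(X_j+Y_j)-\beta(j-V)\le\theta j-Q(\kappa)V-\lambda g_j/4+2\lambda\Lambda+\chi_j\,(\lambda V+ct\sqrt L)$.
\end{compactenum}
\end{lemma}

\begin{proof}
a)\; For $j\le M$ this is contained in the definitions. For $j>M$, subtract the lower bounds for $\omega(a;j,L)$ and $\omega(s;j,L)$ from the bound (R1) and from $\omega(s)=k$.\\
b)\; The coefficient of $j-V$ is $\kappa\lambda+\beta\mu\le1+\tau$, that of $g_j$ is negative, and that of $\sqrt L$ vanishes by \eqref{eq:rel2}.\\
c)\; The coefficient of $j-V$ is $Q(\kappa)\le\theta$, and $\lambda(t+\sigma)=ct$.
\end{proof}

\subsection{The products are essentially distinct}

Let $T(n)$ be the number of pairs $(a,s)\in\cR\times\cS$ with $as=n$. Every $n$ with $T(n)>0$ is $y_L$-smooth.

\begin{proposition}\label{prop:second}
$\displaystyle\sum_n\frac{T(n)^2}{n}\le wZe^{O(V)}$.
\end{proposition}

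\begin{proof}
We begin with an estimate for primes. For $i\ge V$ and $z>0$,
\begin{equation}\label{eq:prime}
\sum_{\substack{p>y_i\\ z/(1+w)\le p\le z(1+w)}}\frac1p\ll we^{-i}\ .
\end{equation}
Indeed, the sum is empty unless $z>y_i/2$. Then the interval has length between $wz$ and $2wz$, where $wz\ge\sqrt{y_i}$, and (T1) applies.

We have to sum $1/(as)$ over all solutions of $as=a's'$ with $a,a'\in\cR$ and $s,s'\in\cS$. The solutions with $s=s'$ contribute $O(wZ)$. For any other solution put $v:=\gcd(s,s')$ and write
\begin{equation*}
s=vu,\qquad s'=vu',\qquad a=a_0u',\qquad a'=a_0u\ .
\end{equation*}
This is possible because $u$ and $u'$ are coprime. The quadruple $(a_0,v,u,u')$ determines the solution, and $uu'>1$. Let $\Sigma_j$ be the contribution of the solutions with $y_{j-1}<P^+(uu')\le y_j$, where $V<j\le L$.

For such a solution, $\omega(v)+\omega(u')=k$ and $\omega(s;V,j)=\omega(v;V,j)+\omega(u)$. By (R2) also $\omega(a;V,j)=\omega(a_0;V,j)+\omega(u')$. Hence Lemma~\ref{lemma:ballot}a gives
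\begin{equation}\label{eq:weights}
\begin{split}
1&\le\kappa^{X_j-\omega(a;V,j)}\,(\kappa/\beta)^{Y_j-\omega(s;V,j)}\,\beta^{\omega(v)+\omega(u')-k}\\
&=\beta^{-k}\,e^{\lambda X_j+(\lambda+\mu)Y_j}\,f_1(a_0)\,f_2(u)\,f_2(u')\,f_3(v)\ ,
\end{split}
\end{equation}
where
\begin{equation*}
f_1(n):=\kappa^{-\omega(n;V,j)},\qquad f_2(n):=(\beta/\kappa)^{\omega(n)},\qquad f_3(n):=\beta^{\omega(n)}(\beta/\kappa)^{\omega(n;V,j)}\ .
\end{equation*}
Let $F_1$ be the sum of $f_1(n)/n$ over all $y_L$-smooth $n$. Let $F_2$ and $F_3$ be the sums of $f_2(n)/n$ and $f_3(n)/n$ over the squarefree $n$ composed of primes in $(y_V,y_j]$ and in $(y_V,y_L]$, respectively. Their Euler products show that
\begin{equation*}
F_1\ll e^{L-(j-V)+(j-V)/\kappa},\qquad F_2\ll e^{\beta(j-V)/\kappa},\qquad F_3\ll e^{\beta(L-j)+\beta^2(j-V)/\kappa}\ .
\end{equation*}
Since $1+2\beta+\beta^2=\kappa^2$,
\begin{equation}\label{eq:euler}
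F_1F_2^2F_3\ll e^{L+\beta(L-V)}\ .
\end{equation}

We claim that the conditions $a_0u,a_0u'\in I$ yield
\begin{equation}\label{eq:gain}
\sum\frac{f_1(a_0)f_2(u)f_2(u')}{a_0uu'}\ll w^2e^{-L-j+2V}F_1F_2^2\ ,
\end{equation}
the sum being over the triples which occur in $\Sigma_j$. Note that removing a prime factor from the argument does not decrease $f_1$ or $f_2$.

Suppose first that $a_0$ has a prime factor $p>y_{L-V}$. When $a_0/p$ and $u'$ are fixed, the condition $a_0u'\in I$ confines $p$ to an interval as in \eqref{eq:prime}. So, for fixed $u$ and $u'$, the sum over $a_0$ is $O(we^{-L+V}F_1)$. Next, $u/u'=a'/a$ lies between $1/(1+w)$ and $1+w$. When the other prime factors of $u$ and $u'$ are fixed, this confines $P^+(uu')>y_{j-1}$ to an interval of the same kind. So the sum over $u$ and $u'$ is $O(we^{-j}F_2^2)$.

Suppose now that $a_0$ has no such prime factor. Then $u$ and $u'$ both have one, by Lemma~\ref{lemma:regular}b. For fixed $a_0$, \eqref{eq:prime} shows that the sums over $u$ and over $u'$ are each $O(we^{-L+V}F_2)$. As $j\le L$, this proves \eqref{eq:gain}.

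Combining \eqref{eq:weights}, \eqref{eq:euler} and \eqref{eq:gain} with Lemma~\ref{lemma:ballot}b, and then using \eqref{eq:Z1}, we obtain
\begin{equation*}
\Sigma_j\le\beta^{-k}\,w^2e^{\tau L}\,e^{\beta(L-V)+O(V)}\le wZe^{O(V)}\ .
\end{equation*}
There are fewer than $L=e^{O(V)}$ values of $j$.
\end{proof}

\begin{corollary}\label{coro:spread}
If $\cA\subseteq\cR$ and $\#\cA\ge\alpha wx$, then $d(\cM_\cA)\ge\alpha^2\exp(-\theta L-ct\sqrt L-O(V))$.
\end{corollary}

\begin{proof}
Let $\cA\cS$ be the set of all products $as$ with $a\in\cA$ and $s\in\cS$. Then $\sum_{n\in\cA\cS}T(n)/n\ge\alpha wZ/2$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:second},
\begin{equation*}
\sum_{n\in\cA\cS}\frac1n\ge\alpha^2wZe^{-O(V)}\ .
\end{equation*}
If the $y_L$-smooth part of $N$ lies in $\cA\cS$, then $N\in\cM_\cA$. Hence $d(\cM_\cA)\gg e^{-L}\sum_{n\in\cA\cS}1/n$, and \eqref{eq:Z2} finishes the proof.
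\end{proof}

\section{From Haar measure to counting}\label{sec:transfer}

\subsection{Regular integers with only large divisors in $\cB$}

\begin{proposition}\label{prop:transfer}
Suppose that, for some real $\vartheta>ct$,
\begin{equation}\label{eq:hyp}
r(y_j)\le\exp\bigl(-\theta j-\vartheta\sqrt j\,\bigr)\qquad\text{for all large }j\ .
\end{equation}
Then, for each fixed $K$,
\begin{equation*}
\#\bigl(\cR\cap(\cM_\cB\setminus\cM_{\cB(K)})\bigr)\le\bigl(C\,r(K)+o(1)\bigr)\,wx\qquad\text{as }x\to\infty\ ,
\end{equation*}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $x$ be so large that $K\le y_V$. Membership in $\cM_{\cB(y_V)}\setminus\cM_{\cB(K)}$ depends only on the $y_V$-smooth part of an integer. By Lemma~\ref{lemma:regular}c and \eqref{eq:haar}, this set contains at most $Cr(K)wx$ regular integers. It remains to show that
\begin{equation*}
\cA:=\cR\cap(\cM_\cB\setminus\cM_{\cB(y_V)})
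\end{equation*}
has $o(wx)$ elements. From now on implied constants may also depend on $\vartheta$.

For $E\subseteq\Z$ put
\begin{equation*}
\Pi(E):=\frac1{wxZ}\sum_{\substack{a\in\cR,\ s\in\cS\\ as\in E}}\frac1s\ .
\end{equation*}
Multipliers have no prime factor $\le y_V$. So $as\in\cM_\cB\setminus\cM_{\cB(y_V)}$ for all $a\in\cA$ and $s\in\cS$. The latter set is the union of
\begin{equation*}
E_j:=\cM_{\cB(y_j)}\setminus\cM_{\cB(y_{j-1})}\quad(V<j\le L-V)\qquad\text{and}\qquad E^*:=\cM_\cB\setminus\cM_{\cB(y_{L-V})}\ .
\end{equation*}
Consequently
\begin{equation}\label{eq:split}
\frac{\#\cA}{wx}\le\Pi(E^*)+\sum_{V<j\le L-V}\Pi(E_j)\ .
\end{equation}

\noindent\emph{The top scale.} Since $a\le2x$, we have $\Pi(E^*)\le\frac2{wZ}\sum_{n\in E^*}T(n)/n$. Apply the Cauchy--Schwarz inequality, followed by \eqref{eq:haar} and Proposition~\ref{prop:second}, and finally by \eqref{eq:Z2} and \eqref{eq:hyp}. This gives
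\begin{equation*}
\Pi(E^*)^2\le\frac{e^L\,r(y_{L-V})\,e^{O(V)}}{wZ}\le\exp\bigl(-(\vartheta-ct)\sqrt L+O(V)\bigr)=o(1)\ .
\end{equation*}

\noindent\emph{The intermediate scales.} Fix $j$. Let $a_1$ and $s_1$ be the $y_j$-smooth parts of $a$ and $s$, and write $s=s_1s_2$. If $as\in E_j$, then $n:=a_1s_1\in E_j$. Moreover $\omega(n;V,j)\le X_j+Y_j$ by Lemma~\ref{lemma:ballot}a. We write
\begin{equation*}
\frac1s=\beta^{-k}\cdot\frac{\beta^{\omega(s_1)}}{s_1}\cdot\frac{\beta^{\omega(s_2)}}{s_2}\ .
\end{equation*}
The sum of the last factor over all possible $s_2$ is $O(e^{\beta(L-j)})$. By Lemma~\ref{lemma:regular}c there are $O(wx\,e^{-j}/a_1)$ choices of $a$ for each $a_1$. For a given $n$, the number $s_1$ is a product of distinct prime factors of $n$ from $(y_V,y_j]$, so the sum of $\beta^{\omega(s_1)}$ over all possible $s_1$ is at most $\kappa^{\omega(n;V,j)}\le\kappa^{X_j+Y_j}$. Altogether,
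\begin{equation*}
\begin{split}
\Pi(E_j)&\ll\frac{\beta^{-k}e^{\beta(L-j)}}{Z}\;\kappa^{X_j+Y_j}\;e^{-j}\sum_{\substack{n\in\N\cap E_j\\ n\ y_j\text{-smooth}}}\frac1n\\
&\le r(y_{j-1})\,\exp\bigl(\lambda(X_j+Y_j)-\beta(j-V)+O(\Lambda)\bigr)\ ,
\end{split}
\end{equation*}
where we used \eqref{eq:Z1} and \eqref{eq:haar}. By \eqref{eq:hyp} and Lemma~\ref{lemma:ballot}c,
\begin{equation*}
\Pi(E_j)\le\exp\Bigl(-Q(\kappa)V-\vartheta\sqrt j-\lambda g_j/4+O(\Lambda)+\chi_j\,(\lambda V+ct\sqrt L)\Bigr)\ .
\end{equation*}

If $j\le M$, then
\begin{equation*}
|\vartheta|\sqrt j\le|\vartheta|\sqrt{j-V}+|\vartheta|\sqrt V\le\frac{\lambda g_j}{4}+\frac{\vartheta^2}{\lambda\xi}+|\vartheta|\sqrt V=\frac{\lambda g_j}4+O(\Lambda)\ ,
\end{equation*}
so that $\Pi(E_j)\le\exp(-Q(\kappa)V+O(\Lambda))$. If $j>M$, then, for large $x$,
\begin{equation*}
|\vartheta|\bigl(\sqrt L-\sqrt j\,\bigr)\le|\vartheta|\,\frac{L-j}{\sqrt L}\le\frac{\lambda g_j}4\ ,
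\end{equation*}
so that $\Pi(E_j)\le\exp(-(\vartheta-ct)\sqrt L+O(V))$. In both cases $\Pi(E_j)=o(1/L)$ uniformly in $j$. Thus the right hand side of \eqref{eq:split} tends to zero.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{theo:main}a]
We may assume that $t_\cB>-\infty$. Take $\tau=0$ and a real number $t<t_\cB$. Then \eqref{eq:hyp} holds for any $\vartheta$ with $ct<\vartheta<ct_\cB$. Fix $K$. The set $\cF_{\cB(K)}$ is periodic and has density at least $m_H(W)$. By (T3) and Lemma~\ref{lemma:regular}a it contains at least $(m_H(W)\Phi(t)-o(1))x$ regular integers. Proposition~\ref{prop:transfer} therefore gives
\begin{equation*}
\liminf_{x\to\infty}\frac{\#(\cF_\cB\cap(x,2x])}{x}\ge m_H(W)\,\Phi(t)-C\,r(K)\ .
\end{equation*}
Let $K\to\infty$ and then $t\to t_\cB$. Summing over the intervals $(2^{-i}x,2^{1-i}x]$, $i\ge1$, we obtain \eqref{eq:main}. If $t_\cB=+\infty$, then $\underline d(\cF_\cB)=m_H(W)=\overline d(\cF_\cB)$.
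\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:short}a]
As $\rho>\theta_\tau$, condition \eqref{eq:hyp} holds for every $\vartheta$. So Proposition~\ref{prop:transfer} applies for every $t$. Note that $\omega(a)=\omega(a;0,L)+O(1)$ for $a\in I$. By \eqref{eq:shiu} with $\zeta=1/\sqrt L$, at most $C'e^{-t}wx$ elements of $I$ violate (R1), where $C'$ is absolute. Together with Lemma~\ref{lemma:regular}a this shows that
\begin{equation*}
\limsup_{x\to\infty}\frac{\#\bigl(I\cap(\cM_\cB\setminus\cM_{\cB(K)})\bigr)}{wx}\le C\,r(K)+C'e^{-t}\ .
\end{equation*}
The periodic set $\cF_{\cB(K)}$ has $(m_H(W)+r(K)+o(1))wx$ elements in $I$. It remains to let $t\to\infty$ and $K\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theo:iso}]
Take $\tau=0$ and $t<t_1<t_2$. Let $\cA\subseteq[1,x]$ have at least $(1-\Phi(t))x$ elements. By (T3), at least $(\Phi(t_1)-\Phi(t)-o(1))x$ of them satisfy $\omega(a)\le L+t_1\sqrt L$. Hence some interval $(x',2x']$ with $x'\asymp x$ contains $\gg x'$ such elements, where the constants depend only on $t$ and $t_1$. By Lemma~\ref{lemma:regular}a, all but $o(x')$ of these are regular for the parameters $x'$ and $t_2$. Corollary~\ref{coro:spread} gives
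\begin{equation*}
d(\cM_\cA)\ge\exp\bigl(-\theta L-ct_2\sqrt L-O(V)\bigr)\ ,
\end{equation*}
uniformly in $\cA$. Finally, $t_2$ can be taken arbitrarily close to $t$.
\end{proof}

\section{Extremal examples}\label{sec:examples}

\subsection{Integers with many prime factors have few multiples}

We keep the notation of Section~\ref{sec:products}.

\begin{lemma}\label{lemma:few}
Let $z\in\R$. If $\cA\subseteq\N\cap[1,y_L]$ and $\Omega(a)\ge L+z$ for all $a\in\cA$, then
\begin{equation*}
d(\cM_\cA)\ll e^{-cz}\left(e^{-Q(\kappa)L}+e^{-Q(\beta)L}\sum_{a\in\cA}\frac1a\right),
\end{equation*}
provided that $\tau<\log4-1$. The implied constant depends only on $\tau$.
\end{lemma}

\begin{proof}
Let $X:=\sum_{p\le y_L}e_p$. For fixed $0<q<2$,
\begin{equation*}
\EE q^X=\prod_{p\le y_L}\frac{1-1/p}{1-q/p}\asymp e^{(q-1)L}\ .
\end{equation*}
This applies to $q=\kappa$ and to $q=\beta$, because $\beta<1$. Put $X_0:=\kappa L+z\mu/(\lambda+\mu)$. Then
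\begin{equation*}
\PP(X>X_0)\ll\kappa^{-X_0}e^{\beta L}=e^{-Q(\kappa)L-cz}\ .
\end{equation*}
Conditionally on $a\mid N$, the variable $X-\Omega(a)$ has the unconditional law of $X$. Hence
\begin{equation*}
\PP(a\mid N,\ X\le X_0)\le\frac1a\,\PP(X\le X_0-L-z)\ll\frac1a\,e^{\mu(X_0-L-z)+(\beta-1)L}=\frac1a\,e^{-Q(\beta)L-cz}\ .
\end{equation*}
Now sum over $a\in\cA$.
\end{proof}

For $\tau=0$ define
\begin{align*}
\cA_t(x)&:=\bigl\{a\in\N:\ x/L<a\le x,\ \omega(a)>L+t\sqrt L\bigr\}\ ,\\
R_t(x)&:=(\log x)^{-\theta}\exp\bigl(-ct\sqrt{\log\log x}\,\bigr)\log\log x\ .
\end{align*}
The function $R_t$ eventually decreases to zero. The reciprocals of the elements of $\cA_t(x)$ have sum $O(\log L)$. So Lemma~\ref{lemma:few} gives
\begin{equation}\label{eq:At}
d(\cM_{\cA_t(x)})\le R_t(x)\qquad\text{for all large }x\ .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theo:iso}]
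If $t'<t$, then $\#\cA_{t'}(x)\ge(1-\Phi(t))x$ for large $x$, by (T3). Apply \eqref{eq:At} and let $t'\to t$.
\end{proof}

\subsection{Infinite sets}

\begin{lemma}\label{lemma:glue}
Let $x_1<x_2<\dots$ tend to infinity, and let $R$ be positive and non-increasing on $[x_1,\infty)$ with $R(x_{i+1})\le R(x_i)/2$. Suppose that $\cA_i\subseteq\N\cap[1,x_i]$ and $d(\cM_{\cA_i})\le R(x_i)$. Let $\cB$ be the primitive subset of $\bigcup_i\cA_i$ with the same multiples. Then $m_H(W)\ge1-2R(x_1)$, and
\begin{equation*}
r_\cB(K)\le2R(x_{i+1})\le2R(K)\qquad\text{for }x_i\le K<x_{i+1}\ .
\end{equation*}
\end{lemma}

\begin{proof}
For $K\ge x_i$ we have $\cM_\cB\setminus\cM_{\cB(K)}\subseteq\bigcup_{l>i}\cM_{\cA_l}$. Both assertions follow from \eqref{eq:r-prob} and the countable subadditivity of $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}b]
Apply Lemma~\ref{lemma:glue} with $R=R_t$ and $\cA_i=\cA_t(x_i)$, where $x_1$ is large and the $x_i$ increase rapidly. Then $m_H(W)>0$ and $t_\cB\ge t$. For every $K$ and $i$ we have $\cF_\cB\subseteq\cF_{\cB(K)}\setminus\cA_t(x_i)$. Counting up to $x_i$ by means of (T3), we get $\underline d(\cF_\cB)\le d(\cF_{\cB(K)})\Phi(t)$. Letting $K\to\infty$ and using part a), we conclude that
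\begin{equation*}
m_H(W)\,\Phi(t_\cB)\le\underline d(\cF_\cB)\le m_H(W)\,\Phi(t)\ .
\end{equation*}
As $\Phi$ is strictly increasing, $t_\cB=t$, and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}c]
By \cite[Theorem B]{KKL}, a primitive set $\cB$ generates a Toeplitz sequence if it contains no set $q\,\mathcal C$ with $q\in\N$ and $\mathcal C\subseteq\N\setminus\{1\}$ infinite and pairwise coprime. We enforce this by the method of \cite[Section 4]{Ke}.

Choose a large $x_1$ with $2R_t(x_1)<\varepsilon$, and put $\cA_1:=\cA_t(x_1)$. Given $x_i$, choose $z_i\ge x_i$ so large that the periodic set
\begin{equation*}
\cG_i:=\{qm:\ 1\le q\le x_i,\ m\in\Z\text{ has no prime factor}\le z_i\}
\end{equation*}
has density less than $\varepsilon2^{-i}$. Then choose $x_{i+1}$ so large that $R_t(x_{i+1})\le R_t(x_i)/2$ and that $\cG_1\cup\dots\cup\cG_i$ has at most $\varepsilon x_{i+1}$ elements in $[1,x_{i+1}]$. Put
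\begin{equation*}
\cA_{i+1}:=\cA_t(x_{i+1})\setminus(\cG_1\cup\dots\cup\cG_i)\ .
\end{equation*}
The set $\cB$ from Lemma~\ref{lemma:glue} satisfies $m_H(W)>1-\varepsilon$ and $t_\cB\ge t$. Counting up to $x_i$ gives $\underline d(\cF_\cB)\le\Phi(t)+\varepsilon$.

Fix $q\in\N$ and an index $i$ with $q\le x_i$. Suppose that $qm\in\cB$ with $m>1$. Then either $qm\le x_i\le z_i$, or $qm\notin\cG_i$. In both cases $m$ has a prime factor $\le z_i$. So only finitely many such $m$ can be pairwise coprime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:rates}]
Theorem~\ref{theo:main}a gives (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is trivial. If (iii) fails, then there is $t\in\R$ such that $2R_t(x)\le R(x)$ for an unbounded set of $x$. Carry out the preceding construction with all $x_i$ taken from this set, and with $\varepsilon$ so small that $\Phi(t)+\varepsilon<1-\varepsilon$. Then $\eta$ is a Toeplitz sequence and $\cF_\cB$ has no density. For $x_i\le K<x_{i+1}$,
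\begin{equation*}
r_\cB(K)\le2R_t(x_{i+1})\le R(x_{i+1})\le R(K)\ .
\end{equation*}
Hence (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:short}b]
Let $\cA(x):=\{a\in I:\omega(a)\ge L-L^{2/3}\}$. By \eqref{eq:shiu} with $\zeta=-1/\sqrt L$, this set contains all but $o(wx)$ elements of $I$. If $\tau<\log4-1$, then $Q(\kappa)=\tau+Q(\beta)=\theta_\tau$, and Lemma~\ref{lemma:few} gives
\begin{equation*}
d(\cM_{\cA(x)})\le\exp\bigl(-\theta_\tau L+O(L^{2/3})\bigr)\ .
\end{equation*}
If $\tau\ge\log4-1$, the same bound holds because $d(\cM_{\cA(x)})\le\sum_{a\in I}1/a\ll w$. In either case $d(\cM_{\cA(x)})\le(\log2x)^{-\rho}$ for large $x$. Apply Lemma~\ref{lemma:glue} with $R(K)=(\log K)^{-\rho}$ and $\cA_i=\cA(x_i/2)$, where $x_1$ is large. The resulting set $\cB$ satisfies $d_\tau(x_i/2)\to0$.
\end{proof}

\section{Proof of Theorem~\ref{theo:erdos}}\label{sec:erdos}

\subsection{The upper bound}

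Let $U:=\cM_\cA\cap[1,n]$. For a non-zero $l\in\cM_\cA\cap J$, let $u$ be the largest divisor of $l$ in $U$. If a prime $p\le n/u$ divided $l/u$, then $up$ would be a larger one. So $l/u$ has no prime factor $\le n/u$, and it lies in an interval of length $m/u\ge n/u$. By (T1),
\begin{equation*}
\#(\cM_\cA\cap J)\ll1+\frac mn\sum_{u\in U}\frac{n/u}{\log(2n/u)}\ .
\end{equation*}
Chebyshev's estimate gives $z/\log2z\ll1+\pi(z)$ for $z\ge1$. If $u\in U$ and $p\le n/u$, then $up\in U$. Hence
\begin{equation*}
\sum_{u\in U}\bigl(1+\pi(n/u)\bigr)\le\sum_{l\in U}\bigl(1+\omega(l)\bigr)\ll\frac{\log n}{\log\log n}\,\#U\ .
\end{equation*}
Since $\frac mn\#U\ge1$, the claimed inequality follows.

\subsection{The lower bound}

Let $\Psi(x,y)$ be the number of $y$-smooth integers in $[1,x]$, and define $\gamma=\gamma(x,y)>0$ by
\begin{equation}\label{eq:saddle}
\sum_{p\le y}\frac{\log p}{p^\gamma-1}=\log x\ .
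\end{equation}
Hildebrand and Tenenbaum \cite[Theorem 3]{HT} proved that, uniformly for $x\ge y\ge2$ and $1\le z\le y$,
\begin{equation}\label{eq:HT}
\Psi(zx,y)=z^\gamma\,\Psi(x,y)\left(1+O\Bigl(\frac{\log y}{\log x}+\frac{\log y}{y}\Bigr)\right).
\end{equation}
Take $y:=(\log n)^2$ and $x:=n/y$. For exponents $\gamma\in[1/3,2/3]$, the sum in \eqref{eq:saddle} is uniformly of order $y^{1-\gamma}$. It decreases in $\gamma$, and $\log x\sim y^{1/2}$. So, for large $n$, the solution of \eqref{eq:saddle} lies in $[1/3,2/3]$ and satisfies $y^{1-\gamma}\asymp\log n$.

Let $\cA$ be the set of $y$-smooth integers in $(x,n]$. A positive multiple of $a\in\cA$ which does not exceed $n$ has a cofactor smaller than $y$, so it is again $y$-smooth. By \eqref{eq:HT} with $z=y$,
\begin{equation*}
\frac{\#(\cM_\cA\cap[1,n])}{n}\le\frac{\Psi(xy,y)}{xy}\ll\frac{\Psi(x,y)}{x\log n}\ .
\end{equation*}
On the other hand, $N\in\cM_\cA$ whenever the $y$-smooth part of $N$ lies in $(x,2x]$. By \eqref{eq:HT} with $z=2$,
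\begin{equation*}
d(\cM_\cA)\ge\frac{\Psi(2x,y)-\Psi(x,y)}{2x}\prod_{p\le y}\Bigl(1-\frac1p\Bigr)\gg\frac{\Psi(x,y)}{x\log\log n}\ .
\end{equation*}
As $\#(\cM_\cA\cap[1,m])/m\to d(\cM_\cA)$, the quotient of the two densities in Theorem~\ref{theo:erdos} is $\gg\log n/\log\log n$ for $J=\{1,\dots,m\}$ and all large $m$.\qed

\begin{thebibliography}{99}

\bibitem{Bes}
A.~S.~Besicovitch. \emph{On the density of certain sequences of integers.} Math. Ann. \textbf{110} (1935), 336--341.

\bibitem{Bl}
T.~F.~Bloom. \emph{Erd\H{o}s problems.} \url{https://www.erdosproblems.com}.

\bibitem{DE1}
H.~Davenport and P.~Erd\H{o}s. \emph{On sequences of positive integers.} Acta Arith. \textbf{2} (1936), 147--151.

\bibitem{DE2}
H.~Davenport and P.~Erd\H{o}s. \emph{On sequences of positive integers.} J. Indian Math. Soc. (N.S.) \textbf{15} (1951), 19--24.

\bibitem{DKKL}
A.~Dymek, S.~Kasjan, J.~Ku\l{}aga-Przymus and M.~Lema\'nczyk. \emph{$\cB$-free sets and dynamics.} Trans. Amer. Math. Soc. \textbf{370} (2018), 5425--5489.

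\bibitem{Er48}
P.~Erd\H{o}s. \emph{On the density of some sequences of integers.} Bull. Amer. Math. Soc. \textbf{54} (1948), 685--692.

\bibitem{EH}
P.~Erd\H{o}s and R.~R.~Hall. \emph{The propinquity of divisors.} Bull. London Math. Soc. \textbf{11} (1979), 304--307.

\bibitem{EHT}
P.~Erd\H{o}s, R.~R.~Hall and G.~Tenenbaum. \emph{On the densities of sets of multiples.} J. Reine Angew. Math. \textbf{454} (1994), 119--141.

\bibitem{Fo}
K.~Ford. \emph{The distribution of integers with a divisor in a given interval.} Ann. of Math. \textbf{168} (2008), 367--433.

\bibitem{Guy}
R.~K.~Guy. \emph{Unsolved problems in number theory.} Third edition, Springer, New York, 2004.

\bibitem{Ha}
H.~Halberstam. \emph{On the distribution of additive number-theoretic functions (II).} J. London Math. Soc. \textbf{31} (1956), 1--14.

\bibitem{HR}
H.~Halberstam and H.-E.~Richert. \emph{Sieve methods.} Academic Press, London, 1974.

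\bibitem{Hall}
R.~R.~Hall. \emph{Sets of multiples.} Cambridge Tracts in Mathematics 118, Cambridge University Press, 1996.

\bibitem{HT}
A.~Hildebrand and G.~Tenenbaum. \emph{On integers free of large prime factors.} Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

\bibitem{KKL}
S.~Kasjan, G.~Keller and M.~Lema\'nczyk. \emph{Dynamics of $\cB$-free sets: a view through the window.} Int. Math. Res. Not. (2019), no.~9, 2690--2734.

\bibitem{Ke}
G.~Keller. \emph{Irregular $\cB$-free Toeplitz sequences via Besicovitch's construction of sets of multiples without density.} arXiv:2101.00655.

\bibitem{MT}
H.~Maier and G.~Tenenbaum. \emph{On the set of divisors of an integer.} Invent. Math. \textbf{76} (1984), 121--128.

\bibitem{Sh}
P.~Shiu. \emph{A Brun--Titchmarsh theorem for multiplicative functions.} J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Te}
G.~Tenenbaum. \emph{Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e.} Compositio Math. \textbf{51} (1984), 243--263.

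\end{thebibliography}
\end{document}
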